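\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SU}{\mathrm{SU}(2)}

\begin{document}

\title[Cycle-rooted spanning forests]{Negative correlation in cycle-rooted spanning forests and bicircular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which class functions on a group, used as cycle weights, make the
edges of a random cycle-rooted spanning forest negatively correlated on every
gain graph. They are the weights that come from $\SU$-connections and the
constant weight $2$. It follows that bicircular matroids need not be balanced,
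and the same holds for generic rigidity matroids in every dimension at least two.
\end{abstract}

\maketitle

By Kirchhoff's theory, any two edges of a random spanning tree are negatively
correlated. One can ask whether this persists for spanning subgraphs with one
cycle in each component. These are the bases of the bicircular matroid of the
graph, so for the uniform measure the question is whether bicircular matroids
are balanced in the sense of Feder and Mihail \cite{FM}. We show that they are
not. More generally, we let the weight of a cycle depend on its holonomy in an
arbitrary group, and find all weights for which negative correlation always
holds (Theorem 4). Two families of such weights were known, one from the
determinant formulas of Forman \cite{Fo} and Kenyon \cite{Ke}, and one from
the theorem of Heilmann and Lieb \cite{HL}. There are no others: negative
correlation forces the quaternions to appear.\\

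Graphs are finite and may have loops and multiple edges. A \emph{pseudoforest}
of a graph is a spanning subgraph with at most one cycle in each component.
The components without a cycle, isolated vertices included, are its
\emph{trees}. A pseudoforest with no trees is a \emph{cycle-rooted spanning
forest (CRSF)}.

Let $\Gamma$ be a group. A \emph{gain graph} is a graph in which each oriented
edge is labelled by an element of $\Gamma$, its \emph{gain}, so that opposite
orientations have inverse gains. A \emph{cycle weight} is a function
$\varphi:\Gamma\to[0,\infty)$ such that $\varphi(gh)=\varphi(hg)$ and
$\varphi(g^{-1})=\varphi(g)$ for all $g,h\in\Gamma$. The weight of a cycle is
the value of $\varphi$ on the product of the gains around it. This does not
depend on the starting point or the direction. The weight $w(F)$ of a
pseudoforest $F$ is the product of the weights of its cycles. For a gain graph
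$G$ put
$$Z(\y)=\sum_F w(F)\prod_{e\in F}y_e,$$
the sum being over the CRSFs of $G$.

For distinct edges $e,f$ write $Z=Z^{ef}+y_eZ_e^f+y_fZ_f^e+y_ey_fZ_{ef}$, with
coefficients that do not involve $y_e$ or $y_f$. The \emph{Rayleigh
difference} is
$$\Delta Z\{e,f\}=Z_e^fZ_f^e-Z_{ef}Z^{ef}.$$
Suppose that $Z\neq0$, that all the variables are positive, and that $F$ is
chosen with probability proportional to its term in $Z$. Then the events
$e\in F$ and $f\in F$ have covariance $-y_ey_f\Delta Z\{e,f\}/Z^2$. Following
\cite{CW}, we call $Z$ \emph{Rayleigh} if all its Rayleigh differences are
nonnegative at all positive points. We call $Z$ \emph{negatively correlated} if
they are nonnegative at $\y=\one=(1,\dots,1)$. Finally, $Z$ is \emph{stable} if
it is identically zero or has no zero with all coordinates in the open upper
half-plane. A multiaffine real stable polynomial is Rayleigh
\cite[Theorem 5.6]{Br}.

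Random CRSFs with general weights on the cycles are studied by Kassel and Kenyon
\cite{KK}. The bases of bicircular matroids are counted and sampled in
\cite{GN,GJ}, and negative correlation in matroids is studied in
\cite{CW,FM,HSW,Je,SW}. Bicircular matroids are transversal, and the closest
earlier result is Choe and Wagner's example \cite{CW} of a transversal matroid
that is not balanced. To our knowledge the bicircular case had remained open;
it is recorded as unknown in a comment in the arXiv source of \cite{GJ}.

We begin with some calculations at $\y=\one$. Let $A$ be a gain graph with an
ordered pair $(u,v)$ of distinct vertices, its \emph{terminals}. We use the
following letters both for types of pseudoforests of $A$ and for the total
weights of those types:\\
$\bullet$\ $a$: there is no tree;\\
$\bullet$\ $b$: there is exactly one tree, and it contains $u$;\\
$\bullet$\ $c$: there is exactly one tree, and it contains $v$;\\
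$\bullet$\ $t$: there is exactly one tree, and it contains both $u$ and $v$;\\
$\bullet$\ $d$: there are exactly two trees, one containing $u$ and the other $v$.\\
Thus type $t$ is the intersection of types $b$ and $c$. Let
$$M(A)=\begin{pmatrix} b&d\\ a&c\end{pmatrix}
\qquad\text{and}\qquad D(A)=\det M(A).$$
The \emph{series connection} $AA'$ is obtained by identifying the second
terminal of $A$ with the first terminal of $A'$. Its terminals are the two that
remain.

\begin{LMA}
$M(AA')=M(A)M(A')$, and hence $D(AA')=D(A)D(A')$.
\end{LMA}
\begin{proof}
Let $v$ be the common vertex. Every cycle of $AA'$ lies in $A$ or in $A'$. So
the union of a pseudoforest of $A$ and one of $A'$ is a pseudoforest exactly
when at least one of the two components containing $v$ is a tree. The merged
component is a tree exactly when both are, and the weights multiply. Therefore
the pseudoforests of $AA'$ of types $a,b,c,d$ have total weights
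$$ab'+ca',\qquad bb'+da',\qquad ad'+cc',\qquad bd'+dc',$$
respectively.
\end{proof}

Fix $g_0\in\Gamma$ and put $\lambda=\varphi(g_0)$. Let $L(A)$ be $A$ together
with a loop $e$ at $u$ and a loop $f$ at $v$, both of gain $g_0$. For $L(A)$ we
have $Z^{ef}=a$, $Z_e^f=\lambda b$, $Z_f^e=\lambda c$ and $Z_{ef}=\lambda^2d$,
so that
\begin{equation}\label{loops}
\Delta Z\{e,f\}=\lambda^2D(A).
\end{equation}
Lemma 1 is thus a form of the product rule for Rayleigh differences across a
two-sum \cite{CW}.

The \emph{ring} $R(A)$ is formed from two copies of $A$ by identifying their
first terminals to one vertex $u$, adding a loop $e$ of gain $g_0$ at $u$, and
joining the second terminals $v_1,v_2$ by an edge $f$ of gain $1$. (Gluing
pieces along one element and testing it against an element in general position
is also the pattern of the example of Seymour, Winkler and Sudan; see
\cite{FM,HSW}.) A pair of pseudoforests of type $t$, one in each copy, forms a
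CRSF of $R(A)$ together with $f$. Let $s$ be the total weight of these CRSFs.

\begin{PROP}
For the ring $R(A)$, at $\y=\one$,
$$\Delta Z\{e,f\}=\lambda b^2\bigl(2D(A)-2t^2+s\bigr).$$
\end{PROP}
\begin{proof}
We classify the CRSFs by their restrictions to the two copies of $A$. If
neither $e$ nor $f$ is present, one restriction has type $a$ and the other has
type $b$. If only $e$ is present, both have type $b$. If both edges are
present, then $f$ is not on a cycle, since that cycle would pass through $u$.
So $f$ attaches a tree that avoids $u$, and the restrictions have types $d$ and
$b$ in some order. Hence
$$Z^{ef}=2ab,\qquad Z_e^f=\lambda b^2,\qquad Z_{ef}=2\lambda bd.$$

If only $f$ is present, then deleting it leaves exactly one tree $T$, which
contains $v_1$ or $v_2$. When $u\notin T$, the tree lies in one copy. Either
that copy has type $c$ but not $t$ and the other has type $b$, or that copy has
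type $d$ and the other has type $a$. When $u\in T$, both copies have type $b$,
and one or both have type $t$. Hence
$$Z_f^e=2(c-t)b+2ad+2t(b-t)+s=2bc+2ad-2t^2+s.$$
Substituting these four values gives the result.
\end{proof}

We apply these formulas to bundles of parallel edges, which are conveniently
described in the group algebra $\RR[\Gamma]$. Let $\alpha\mapsto\alpha^*$ be
the linear extension of $g\mapsto g^{-1}$. Extend
$$\psi(g)=1-\tfrac12\varphi(g)$$
linearly to $\RR[\Gamma]$, and put
$$\langle\alpha,\beta\rangle=\psi(\alpha\beta^*)\qquad\text{and}\qquad
N(\alpha)=\langle\alpha,\alpha\rangle.$$
This bilinear form is symmetric. It is unchanged when both arguments are
multiplied on the left, or both on the right, by an element of $\Gamma$. Call
$\alpha$ \emph{nonnegative} if all its coefficients are, and write $|\alpha|$
for the sum of its coefficients.

For $\alpha=g_1+\cdots+g_n$ with $n\geq1$, repetitions allowed, let $P_\alpha$
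consist of $n$ parallel edges from $u$ to $v$ with gains $g_1,\dots,g_n$. Here
$b=c=t=n$, $d=1$, and
$$a=\sum_{i<j}\varphi(g_ig_j^{-1})=\sum_{i\neq j}\bigl(1-\psi(g_ig_j^{-1})\bigr),$$
so that
\begin{equation}\label{bundle}
D(P_\alpha)=N(\alpha)+|\alpha|\bigl(1-\psi(1)\bigr).
\end{equation}
In $P_\alpha P_\beta$ the pseudoforests of type $t$ are the paths of length two
between the terminals, so $t=|\alpha||\beta|$. Two such paths, with gains $g,h$
and $g',h'$, close up in the ring to a cycle of weight
$2-2\psi(gh(g'h')^{-1})$. Summing gives $s=2t^2-2N(\alpha\beta)$. By Lemma 1
and Proposition 2, the ring $R(P_\alpha P_\beta)$ therefore has
\begin{equation}\label{ring}
\Delta Z\{e,f\}=2\lambda b^2\bigl(D(P_\alpha)D(P_\beta)-N(\alpha\beta)\bigr),
\end{equation}
in which $b\geq t>0$.

For large bundles, \eqref{loops} and \eqref{ring} will show that $N$ is
nonnegative and submultiplicative on nonnegative elements. The next lemma
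identifies the forms with these properties. It is a variant of Ingelstam's
theorem \cite{In} that a real unital algebra with a submultiplicative Hilbert
norm satisfying $\|1\|=1$ is $\RR$, $\CC$ or $\HH$. The difference is that our
hypotheses hold only on a cone.

\begin{LMA}
Assume that $N(\alpha)\geq0$ and $N(\alpha\beta)\leq N(\alpha)N(\beta)$ for all
nonnegative $\alpha,\beta\in\RR[\Gamma]$. Then either $\psi=0$, or there is a
homomorphism $\rho:\Gamma\to\SU$ such that $\psi(g)=\frac12\tr\rho(g)$ for all
$g\in\Gamma$.
\end{LMA}
\begin{proof}
Since $\varphi\geq0$, we have $\psi\leq1$ on $\Gamma$. Also $N(1)=\psi(1)$ and
$0\leq N(1)\leq N(1)^2$, so $\psi(1)$ is $0$ or $1$. If $\psi(1)=0$, then
$0\leq N(\alpha)\leq N(\alpha)N(1)=0$ for all nonnegative $\alpha$, and so
$2\psi(g)=N(1+g)=0$ for all $g$. If $\psi=1$ on all of $\Gamma$, take $\rho$ to
be trivial. We may thus assume that $\psi(1)=1$ and that $\psi(h)<1$ for some
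$h\in\Gamma$.

First we find a nonnegative null vector. For every $g\in\Gamma$,
\begin{equation}\label{double}
0\geq N\bigl((1+g)^2\bigr)-N(1+g)^2=2\bigl(1+\psi(g^2)-2\psi(g)^2\bigr).
\end{equation}
When $\psi(g)>0$ this gives $1-\psi(g^2)\geq2(1-\psi(g))$. After squaring $h$
finitely many times we may therefore assume that $\psi(h)\leq0$. Then
$$\nu=h+h^{-1}-2\psi(h)\cdot1$$
is nonnegative, and the coefficient of $h$ in it is positive. Expanding gives
$N(\nu)=2(1+\psi(h^2)-2\psi(h)^2)$. This is at most $0$ by \eqref{double}, so
$N(\nu)=0$.

Next we show that $\nu$ lies in the radical $J$ of the bilinear form. For
$g\in\Gamma$ and $\varepsilon>0$ we have
$0\leq N(\nu+\varepsilon g)=2\varepsilon\langle g,\nu\rangle+\varepsilon^2$,
whence $\langle g,\nu\rangle\geq0$. On the other hand, writing
$\nu=\sum_k\nu_kk$,
$$2\sum_k\nu_k\langle gk,\nu\rangle=N\bigl((1+g)\nu\bigr)\leq N(1+g)N(\nu)=0.$$
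Every term on the left is nonnegative, so $\langle gh,\nu\rangle=0$. As $g$ is
arbitrary, $\nu\in J$.

The invariance of the form makes $J$ a two-sided ideal. It contains the
nonnegative element $gh^{-1}\nu$, in which $g$ has a positive coefficient. By
adding large multiples of such elements, we see that every element of
$\RR[\Gamma]$ is congruent modulo $J$ to a nonnegative one. Consequently both
hypotheses hold for \emph{all} $\alpha,\beta\in\RR[\Gamma]$. In particular $N$
is positive semidefinite, and so it is positive definite on the algebra
$\mathcal{A}=\RR[\Gamma]/J$. This algebra is nonzero because $N(1)=1$.

Now take $\alpha=1\pm g$. The inequality $N(\alpha\beta)\leq N(\alpha)N(\beta)$
becomes $\pm\langle g\beta,\beta\rangle\leq\pm\psi(g)N(\beta)$. Both signs are
allowed, so $\langle g,\beta\beta^*\rangle=N(\beta)\langle g,1\rangle$ for all
$g\in\Gamma$. That is,
$$\beta\beta^*\equiv N(\beta)\pmod J.$$
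Every nonzero element of $\mathcal{A}$ thus has a right inverse, and
$\mathcal{A}$ is a division algebra. The case $\beta=1+g$ gives
$g+g^{-1}\equiv2\psi(g)$. By linearity $\beta+\beta^*\equiv2\psi(\beta)$, and
hence $\beta^2-2\psi(\beta)\beta+N(\beta)\equiv0$ for all $\beta$. By
Frobenius's theorem, an associative division algebra that is algebraic over
$\RR$ is isomorphic to $\RR$, $\CC$ or $\HH$ \cite[(13.12)]{La}. Embed
$\mathcal{A}$ in $\HH$, and let $\rho(g)$ be the image of $g$. It is a root of
$x^2-2\psi(g)x+1$, and $|\psi(g)|\leq1$ because $N(1\pm g)\geq0$. So $\rho(g)$
is a unit quaternion with real part $\psi(g)$. Identifying the unit quaternions
with $\SU$ completes the proof.
\end{proof}

In what follows, a graph is \emph{series-parallel} if it has no $K_4$ minor.

\begin{THM}
Let $\varphi$ be a cycle weight on a group $\Gamma$. These four statements are
equivalent:\\
\textup{(a)}\ $Z$ is stable for every gain graph;\\
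\textup{(b)}\ $Z$ is Rayleigh for every gain graph;\\
\textup{(c)}\ $Z$ is negatively correlated for every simple series-parallel
gain graph;\\
\textup{(d)}\ either $\varphi$ is the constant $2$, or $\varphi=2-\tr\rho$ for
a homomorphism $\rho:\Gamma\to\SU$.
\end{THM}
\begin{proof}
We noted above that (a) implies (b), and (c) is a special case of (b).

That (d) implies (a) is known, and we recall the reasons. If $\varphi=2$, then
$w(F)$ counts the orientations of $F$ in which every vertex has outdegree one,
a loop having two orientations. So $Z$ is the multiaffine part of
$\prod_v\sum_{e\ni v}y_e$, with loops counted twice in the sums. This product
is stable, and taking the multiaffine part of a homogeneous polynomial
preserves stability \cite[Section 4]{COSW}. (This is the Heilmann--Lieb theorem
as used in \cite[Section 10]{COSW}.) If $\varphi=2-\tr\rho$, associate with an
edge $e$ from $u$ to $v$ of gain $g$ the linear map $B_e:(\CC^2)^V\to\CC^2$
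given by $B_e\xi=\xi_u-\rho(g)\xi_v$. Kenyon's extension of Forman's theorem
\cite{Fo,Ke,KK} states that
$$\det\Bigl(\sum_e y_eB_e^*B_e\Bigr)=Z(\y)^2.$$
The determinant of a linear pencil of positive semidefinite Hermitian matrices
is stable, and so $Z$ is stable.

Now assume (c). We first remove the restriction to simple graphs. Let $G=(V,E)$
be any series-parallel gain graph with $Z\neq0$. Form $G'$ by replacing each
edge of gain $g$ with a path of three edges of gains $g,1,1$. Then $G'$ is
simple and series-parallel. A CRSF of $G'$ omits at most one edge from each
path, and the paths that it contains entirely form a CRSF of $G$ of the same
weight. Each CRSF of $G$ arises in this way $3^{|E|-|V|}$ times. Choose edges
$e',f'$ on the paths that replace distinct edges $e,f$. At $\y=\one$, the
events that $e'$ and $f'$ are absent have one ninth of the covariance of the
events that $e$ and $f$ are absent. So $Z$ is negatively correlated for $G$ as
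well.

If $\varphi=0$, then (d) holds with $\rho$ trivial. Otherwise choose $g_0$ with
$\lambda=\varphi(g_0)>0$. Let $\alpha,\beta$ be nonzero elements of
$\RR[\Gamma]$ with nonnegative integer coefficients. For every integer
$n\geq1$, the graphs $L(P_{n\alpha})$ and $R(P_{n\alpha}P_{n\beta})$ are
series-parallel. By \eqref{loops} and \eqref{ring},
$$D(P_{n\alpha})\geq0\qquad\text{and}\qquad
n^4N(\alpha\beta)\leq D(P_{n\alpha})D(P_{n\beta}).$$
By \eqref{bundle}, $D(P_{n\alpha})/n^2\to N(\alpha)$ as $n\to\infty$. Hence
$N(\alpha)\geq0$ and $N(\alpha\beta)\leq N(\alpha)N(\beta)$. These inequalities
extend to all nonnegative $\alpha,\beta$ by homogeneity and continuity. Since
$\varphi=2-2\psi$, Lemma 3 gives (d).
\end{proof}

For instance, $2-\tr\rho$ vanishes at the identity, so a constant weight
$\kappa>0$ per cycle gives negative correlation on all graphs only when
$\kappa=2$.

We turn to matroids. A matroid is called negatively correlated or Rayleigh if
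its basis-generating polynomial is, and it has the \emph{half-plane property}
if that polynomial is stable. It is \emph{balanced} if all its minors are
negatively correlated. Matroids with the half-plane property are Rayleigh, and
Rayleigh matroids are balanced \cite{CW}. So the unbalanced matroids below fail
all three conditions.\\

\noindent$\bullet$\ \ Bicircular matroids:\\
The independent sets of the bicircular matroid $B(G)$ are the pseudoforests of
$G$. If $G$ has a CRSF, then the basis-generating polynomial is $Z$ for the
trivial group and $\varphi=1$. By Theorem 4, \emph{there is a simple
series-parallel graph $H$ such that $B(H)$ is not balanced.}

Here is an explicit example. Let $G_n$ be obtained from a $5$-cycle by keeping
one edge $f$, replacing each of the other four by $n$ parallel edges, and
adding a loop $e$ at the vertex opposite $f$. Then $G_3$ has $14$ edges. It is
$R(A)$ for a graph $A$ with $t=9$, $s=81$ and
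$$M(A)=\begin{pmatrix}3&1\\3&3\end{pmatrix}^2
=\begin{pmatrix}12&6\\18&12\end{pmatrix}.$$
The proof of Proposition 2 gives
$$Z^{ef}=432,\qquad Z_e^f=144,\qquad Z_f^e=423,\qquad Z_{ef}=144.$$
A uniformly random basis of $B(G_3)$ therefore contains $f$ with probability
$63/127$, but given that it contains $e$, it contains $f$ with probability
$1/2$. For $H$ we may take the subdivision $G_3'$.

Deleting edges of $G$ and contracting non-loop edges produce minors of $B(G)$.
Since $H$ is planar, the grid theorem \cite{RS} shows that \emph{the graphs
with balanced bicircular matroids have bounded tree-width.}\\

\noindent$\bullet$\ \ Uniform pseudoforests:\\
\emph{For large $n$, two edges of a uniformly random pseudoforest of the simple
graph $G_n'$ are positively correlated.} Indeed, a set of edges of $G_n'$ is a
pseudoforest exactly when its complete paths form a pseudoforest $F$ of $G_n$.
So $F$ occurs with probability proportional to $7^{-|F|}$. Given $F$, the paths
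are independent, and a specified edge of an incomplete path is present with
probability $3/7$. The covariance for $e',f'$ is thus $(4/7)^2$ times the
covariance for $e,f$.

Let $I(\y)$ be the generating polynomial of the pseudoforests of $G_n$. Those
with five edges are the CRSFs, and the others have fewer edges. When every
variable is $1/7$, the non-CRSFs therefore contribute $O(n^4)$, $O(n^3)$,
$O(n^3)$ and $O(n^2)$ to $I^{ef}$, $I_e^f$, $I_f^e$ and $I_{ef}$, respectively.
Hence
$$\Delta I\{e,f\}(\one/7)=7^{-8}\Delta Z\{e,f\}(\one)+O(n^7).$$
By \eqref{bundle} and \eqref{ring},
$\Delta Z\{e,f\}(\one)=\frac12b^2\bigl(n^2(n+1)^2-2n^4\bigr)$ with $b\geq n^2$.
So $\Delta I\{e,f\}(\one/7)<0$ for large $n$. This does not decide the
corresponding conjecture for uniform forests \cite{GW}.\\

\noindent$\bullet$\ \ Dowling geometries:\\
\emph{For every nontrivial finite group $\Gamma$, the Dowling geometry
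$Q_n(\Gamma)$ is not balanced when $n$ is large.} Let $\varphi(1)=0$ and
$\varphi(g)=1$ for $g\neq1$. If $\varphi=2-\tr\rho$ and $g\neq1$, then
$\rho(g)$ has eigenvalues $e^{\pm\pi i/3}$, which gives the contradiction
$\varphi(g^3)=4$. By Theorem 4, some simple gain graph has a polynomial $Z$
that is not negatively correlated. This $Z$ is the basis-generating polynomial
of the frame matroid of the gain graph, which is a restriction of $Q_n(\Gamma)$
for all large $n$.\\

\noindent$\bullet$\ \ Count matroids:\\
For integers $k\geq1$ and $0\leq\ell<2k$, a set of edges of $K_n$ is
independent in the count matroid $M_{k,\ell}(K_n)$ if every set of $j\geq2$
vertices spans at most $kj-\ell$ of them. The rank is $kn-\ell$ for large $n$;
see \cite{LS}. We claim that \emph{$M_{k,\ell}(K_n)$ is balanced for all $n$ if
and only if $(k,\ell)=(1,1)$.} The case $(1,1)$ is graphic and so balanced
\cite{FM}, and the case $(1,0)$ is bicircular. For $k\geq2$ it suffices to find
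$B(H)$ as a minor.

Take a large set $W$ of new vertices and an independent set $T$ of $k|W|-\ell$
edges on $W$. Join each vertex of $H$ to $k-1$ vertices of $W$, using no vertex
of $W$ twice, and call the set of these edges $S$. We show that for
$F\subseteq E(H)$, the set $T\cup S\cup F$ is independent exactly when $F$ is a
pseudoforest.

If it is independent, then the count on $W\cup U$ shows that each
$U\subseteq V(H)$ spans at most $|U|$ edges of $F$. So $F$ is a pseudoforest.
Conversely, let $F$ be a pseudoforest, and consider $j\geq2$ vertices, say
$X\cup U$ with $X\subseteq W$ and $U\subseteq V(H)$. If $|X|\geq2$, they span
at most $(k|X|-\ell)+(k-1)|U|+|U|=kj-\ell$ edges. If $|X|\leq1$, they span a
simple pseudoforest. For $j=2$ this has at most $1\leq2k-\ell$ edges. For
$j\geq3$ it has at most $j\leq kj-\ell$ edges, because
$(k-1)j\geq3k-3\geq2k-1\geq\ell$. Contracting $T\cup S$ and restricting to
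$E(H)$ thus gives $B(H)$.\\

\noindent$\bullet$\ \ Rigidity matroids:\\
\emph{For every $m\geq2$, the generic rigidity matroid of $K_n$ in $\RR^m$ is
not balanced when $n$ is large.} Place the vertices at generic points
$p_v\in\RR^m$. The edge $uv$ is represented by the linear form
$(p_u-p_v)\cdot(\xi_u-\xi_v)$ in the velocities $\xi_v\in\RR^m$. Take $W$ and
$S$ as above, with $k=m$, and contract $S$ together with all edges inside $W$.
This restricts the remaining forms to the common kernel of the contracted ones.

The complete graph on $W$ is infinitesimally rigid, so after subtracting a
trivial motion we may assume that $\xi=0$ on $W$. For $v\in V(H)$ we then have
$\xi_v=x_v\tau_v$, where $x_v\in\RR$ is arbitrary and $\tau_v$ spans the line
orthogonal to the $m-1$ edges of $S$ at $v$. These lines are generic, since
they are determined by disjoint sets of points of $W$. An edge $uv$ of $H$ is
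now represented by
$$\bigl((p_u-p_v)\cdot\tau_u\bigr)x_u+\bigl((p_v-p_u)\cdot\tau_v\bigr)x_v,$$
with both coefficients nonzero. For a cycle with vertices $1,\dots,j$, where
$j\geq3$, the determinant of these forms is
$$\prod_i(p_i-p_{i+1})\cdot\tau_i\ \pm\ \prod_i(p_i-p_{i-1})\cdot\tau_i.$$
It is nonzero when each $\tau_i$ is orthogonal to $p_i-p_{i-1}$ but not to
$p_i-p_{i+1}$, and so it is nonzero generically. By removing leaves one at a
time, it follows that every pseudoforest of $H$ is independent. Any other edge
set has a component with more edges than vertices, and is dependent. So $B(H)$
is again a minor.

\end{document}
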